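\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Convexity and L\'evy processes on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Applebaum and Ba\~nuelos that the operators $S_{A,\psi}$ attached to a L\'evy process on a Lie group have $L^p$ norm at most $p^*-1$, for $1<p<\infty$. The proof applies Jensen's inequality and Fatou's lemma to one convex function, which is defined by a maximum over a real parameter and is checked by elementary calculus. It uses neither martingale inequalities nor stochastic integration. The group and the process are arbitrary, the constant is the optimal one, and the coefficients may be complex and merely measurable.
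\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the best known constants for singular integrals come from Burkholder's sharp inequality for martingale transforms \cite{Bur1}. Ba\~nuelos, Bielaszewski and Bogdan \cite{BBB, BB} applied it to L\'evy processes in $\R^n$, and Applebaum and Ba\~nuelos \cite{AB} extended their construction to all Lie groups. The main result of the latter paper, \cite[Theorem 3.3]{AB}, says that if the Gaussian part of the process is modulated by a matrix $A$ and its jumps by a function $\psi$, both bounded by one, then the resulting operator $S_{A,\psi}$ has norm at most $p^*-1$ on $L^p$. Bounds for second order Riesz transforms, for imaginary powers of the Laplacian and for L\'evy multipliers follow from it. Written out in full, the proof has four stages. One verifies the properties of Burkholder's special function \cite{Bur2}, deduces the inequality for differentially subordinate martingales with jumps \cite{BW, Wan}, represents the process by a stochastic differential equation on the group \cite{AK}, and finally projects the transformed martingales and lets the time horizon tend to infinity.

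Analytic arguments are available in special cases. Nazarov and Volberg \cite{NV} treated the heat semigroup, and Domelevo and Petermichl \cite{DP} treated discrete Laplacians, with a Bellman function whose existence is deduced from Burkholder's theorem. The Hardy--Stein identities of \cite{BBL, BK} avoid that theorem for jump processes in $\R^n$, but lose the constant. So does the explicit function of Nazarov and Treil \cite{NT}. Explicit functions giving the sharp bilinear bound were found by Ba\~nuelos and Os\k{e}kowski \cite{BO1} in four variables, and by Ba\~nuelos, Ga\l\k{a}zka and Os\k{e}kowski \cite{BGO} in two. This dual method has been regarded as more technical than Burkholder's direct one; see the recent comparison in \cite[\S1]{BO2}.

Our aim is to prove the theorem of Applebaum and Ba\~nuelos directly from Hunt's formula for the generator. There are two simplifications. The first is to write the dual function as
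\begin{equation}\label{B}
B(r,s)=p\max_{z>0}\big(z^{p-1}r+zs-z^p\big)-rs,\qquad r,s>0,\quad p\geq 2.
\end{equation}
With this formula the Hessian estimate reduces to expanding a square, and the size estimate reduces to Bernoulli's inequality. There are no regions to glue together, and no second function is needed for $p<2$. The second is to work with the gap in Jensen's inequality over a short time interval. The gap is nonnegative, so Fatou's lemma applies, and we never have to integrate by parts or control derivatives at infinity. This argument replaces the last three stages described above.

Several ingredients are borrowed. The function \eqref{B} is a partial Legendre transform of Burkholder's (Remark \ref{legendre}). The closest earlier construction is that of \cite{BGO}, and we do not claim that our function is essentially different; our contribution here is its description and verification. Following a Bellman function along a semigroup is the heat flow method of \cite{PV, NV, CD}. Hessian bounds of the form \eqref{hess} are familiar from \cite{DTV}. Jumps are handled through Taylor remainders, as in \cite{DP, BBL}, and smoothing a norm by adding a small coordinate is a standard device in Burkholder's method.

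In \S2.1 we establish the two properties of the special function, and in \S2.2 we collect what is needed about the semigroup. The main result, Theorem \ref{main}, is proved in \S3. In \S4, on which nothing else depends, we comment on sharpness and on the martingales of \cite{AB}.

\vspace{5pt}

{\bf Notation.} Throughout, $1<p<\infty$, $q=p/(p-1)$ and $p^*=\max\{p,q\}$. Functions in $C_c^\infty(G)$ and $L^p(G)$ may be complex valued. For $\xi,\eta\in\Co^n$ we put $\xi\cdot\eta=\sum_i\xi_i\eta_i$, and matrices in $M_n(\Co)$ carry the operator norm. For $x\in\Co$ and $\e>0$ we put $|x|_\e=(|x|^2+\e^2)^{1/2}$. Derivatives on $\Co^2=\R^4$ are real derivatives, and $D^2\Phi(w)[h,k]$ is the second derivative of $\Phi$ at $w$ in the direction $(h,k)\in\Co^2$.

\section{Preliminaries}

\subsection{A special function}
In this subsection $p\geq2$, so that $q\leq 2\leq p$. The $z$-derivative of the expression maximized in \eqref{B} is $z^{p-1}$ times
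$$
(p-1)\frac rz+\frac{s}{z^{p-1}}-p.
$$
This quantity decreases from $+\infty$ to $-p$, with strictly negative derivative. Hence the maximum is attained at a single point $z=z(r,s)$, which is a smooth function of $(r,s)$ by the implicit function theorem. Setting $\lambda=(p-1)z^{p-2}$, we may write the equation for $z$ as
\begin{equation}\label{crit}
\lambda r+s=pz^{p-1}=q\lambda z.
\end{equation}
Since $z$ is a critical point, it may be held fixed when we take first derivatives of $B$. With \eqref{crit}, this gives
\begin{equation}\label{grad}
B_r=pz^{p-1}-s=\lambda r,\qquad B_s=pz-r\geq qz-r=\frac{s}{\lambda}.
\end{equation}
Fix $\e>0$ and define a smooth function on $\Co^2$, vanishing at the origin, by
$$
\Phi(x,y)=B(|x|_\e,|y|_\e)-B(\e,\e).
$$

\begin{prop}\label{special}
For all $x,y,h,k\in\Co$, with $\lambda>0$ evaluated at $(|x|_\e,|y|_\e)$,
\begin{equation}\label{hess}
D^2\Phi(x,y)[h,k]\geq\lambda|h|^2+\frac{|k|^2}{\lambda}
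\end{equation}
and
\begin{equation}\label{size}
0\leq\Phi(x,y)\leq(p-1)\left(\frac{|x|_\e^p}{p}+\frac{|y|_\e^q}{q}\right).
\end{equation}
\end{prop}

\begin{proof}
Put $r=|x+\theta h|_\e$ and $s=|y+\theta k|_\e$, and let primes denote derivatives in $\theta\in\R$. The function $s$ is convex, and differentiating $r^2$ and $s^2$ twice gives
$$
rr''+r'^2=|h|^2,\qquad ss''+s'^2=|k|^2.
$$
Differentiating the first equality in \eqref{crit} gives
$$
\lambda r'+s'=\kappa\lambda z',\qquad\text{where }\ \kappa=p-(p-2)\frac rz.
$$
Here $0<\kappa\leq p$, because $(p-1)r/z<p$ by \eqref{crit}. Therefore, by \eqref{grad},
\begin{align*}
\frac{d^2}{d\theta^2}B(r,s)&=pz'(\lambda r'+s')-2r's'+B_r\,r''+B_s\,s''\\
&\geq\frac{(\lambda r'+s')^2}{\lambda}-2r's'+\lambda rr''+\frac{ss''}{\lambda}
=\lambda|h|^2+\frac{|k|^2}{\lambda}.
\end{align*}
This is \eqref{hess}. In particular $\Phi$ is convex, and since it is even, $\Phi\geq\Phi(0,0)=0$.

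The choice $z=r$ in \eqref{B} shows that $B\geq0$, so it remains to prove that $B(r,s)\leq(p-1)(r^p/p+s^q/q)$. The scaling $(r,s,z)\mapsto(cr,c^{p-1}s,cz)$ multiplies both sides by $c^p$, and we may assume that the maximizer is $z=1$. Then $s=p-(p-1)r$ with $0<r<q$, and
$$
B(r,s)=p(r+s-1)-rs=(p-1)(r^2-pr+p).
$$
Thus we must show that
$$
H(r)=\frac{r^p}{p}+\frac{s^q}{q}-(r^2-pr+p),\qquad s=p-(p-1)r,
$$
is nonnegative on $[0,q)$. We have $H(1)=H'(1)=0$, and
$$
H''(r)=(p-1)(r^{p-2}+s^{q-2})-2
$$
is nondecreasing in $r$, since $q\leq2\leq p$. Hence the integral in Taylor's formula below is smallest when $r=0$, and
$$
H(r)=(r-1)^2\int_0^1(1-\theta)H''\big(1+\theta(r-1)\big)\,d\theta\geq(r-1)^2H(0).
$$
Finally, $H(0)=p^q/q-p$ is nonnegative exactly when $(1-1/p)^{p-1}\geq1/p$, and this is Bernoulli's inequality.
\end{proof}

The right side of \eqref{hess} is at least $2|h||k|$ at every point. By Taylor's formula,
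\begin{equation}\label{taylor}
\Phi\big(w+(h,k)\big)-\Phi(w)-D\Phi(w)(h,k)\geq|h||k|,\qquad w,\,(h,k)\in\Co^2.
\end{equation}

\begin{remark}\label{legendre}
The substitution $\zeta=pz-r$ turns \eqref{B} into
$$
B(r,s)=\max_{\zeta\geq0}\Big\{\zeta s-p^{1-p}\big(\zeta-(p-1)r\big)(r+\zeta)^{p-1}\Big\}.
$$
The subtracted term is a constant multiple of Burkholder's function \cite{Bur2}. This explains the origin of \eqref{B}, but is not used in the proof.
\end{remark}

\subsection{L\'evy processes on Lie groups}
Let $G$ be a Lie group of dimension $n$, with identity $e$ and right Haar measure $d\sigma$, and let $X_1,\dots,X_n$ be a basis of left invariant vector fields. Consider a L\'evy process $\phi$ on $G$. Its laws $(p_t,t\geq0)$ form a weakly continuous convolution semigroup of probability measures with $p_0=\delta_e$, and
$$
P_tf(\sigma)=\int_Gf(\sigma\tau)\,p_t(d\tau)
$$
defines a strongly continuous contraction semigroup on $C_0(G)$. By Tonelli's theorem and right invariance,
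\begin{equation}\label{inv}
\int_GP_tu\,d\sigma=\int_Gu\,d\sigma\qquad\text{for every Borel function }u\geq0.
\end{equation}
We quote one result, from \cite{Hunt}; see also \cite{Liao}.

\begin{theorem}[Hunt]\label{hunt}
For $f\in C_c^\infty(G)$, the quotients $(P_\delta f-f)/\delta$ converge in $C_0(G)$, as $\delta\downarrow0$, to
\begin{align*}
\calL f(\sigma)={}&\sum_ib^iX_if(\sigma)+\sum_{i,j}a^{ij}X_iX_jf(\sigma)\\
&+\int_G\Big(f(\sigma\tau)-f(\sigma)-\sum_ix^i(\tau)X_if(\sigma)\Big)\nu(d\tau).
\end{align*}
Here $x^1,\dots,x^n\in C_c^\infty(G)$ are canonical coordinates near $e$, $b\in\R^n$, the real matrix $a$ is symmetric and nonnegative definite, and $\nu$ is the L\'evy measure of the process, a $\sigma$-finite measure with $\nu(\{e\})=0$.
\end{theorem}

As in \cite{AB}, take a real matrix $\Lambda$ with $\Lambda\Lambda^T=2a$, and set $Y_i=\sum_j\Lambda_{ji}X_j$ and $\nabla_Y=(Y_1,\dots,Y_n)$. The second order part of $\calL$ is then $\frac12\sum_iY_i^2$. We also write
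$$
\Delta_\tau u(\sigma)=u(\sigma\tau)-u(\sigma).
$$

Let $f\in C_c^\infty(G)$. When $\sigma$ stays in a compact set, $f(\sigma\tau)$ vanishes for $\tau$ outside a compact set, so $P_tf$ is smooth by differentiation under the integral. Since $P_tf(\sigma)$ is continuous in $(t,\sigma)$, its derivatives $Y_iP_tf(\sigma)$ are Borel in $(t,\sigma)$. Moreover, by Theorem \ref{hunt},
\begin{equation}\label{lip}
\|P_{t+\delta}f-P_tf\|_\infty\leq\|P_\delta f-f\|_\infty=O(\delta).
\end{equation}

Next, if $R\geq0$ is a smooth function on $G$ with $R(e)=0$, then
\begin{equation}\label{lower}
\liminf_{\delta\downarrow0}\frac1\delta\int_GR\,dp_\delta\geq\frac12\sum_iY_i^2R(e)+\int_GR\,d\nu.
\end{equation}
Indeed, let $\chi\in C_c^\infty(G)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $e$. The left side is at least $\calL(\chi R)(e)$. The first derivatives of $R$ vanish at its minimum point $e$, so this number equals $\frac12\sum_iY_i^2R(e)+\int_G\chi R\,d\nu$. Now let $\chi\uparrow1$.

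\section{The bilinear estimate and the operators}

For smooth functions $u,v$ on $G$, put
$$
Q(u,v)=|\nabla_Yu|\,|\nabla_Yv|+\int_G|\Delta_\tau u|\,|\Delta_\tau v|\,\nu(d\tau).
$$
Fix $f,g\in C_c^\infty(G)$. We will estimate the integral of $Q(P_tf,P_tg)$ over $(0,\infty)\times G$. Assume first that $p\geq2$, let $\Phi$ be as in \S2.1, and set
$$
F_t=(P_tf,P_tg),\qquad E(t)=\int_G\Phi(F_t(\sigma))\,d\sigma\geq0.
$$
Note that $E(0)<\infty$, as $\Phi(f,g)$ vanishes off the compact set $K=\operatorname{supp}f\cup\operatorname{supp}g$. Since $F_{t+\delta}=P_\delta F_t$, Jensen's inequality gives
$$
J_\delta(t,\sigma):=\int_G\Phi(F_t(\sigma\tau))\,p_\delta(d\tau)-\Phi(F_{t+\delta}(\sigma))\geq0.
$$
By \eqref{inv}, $E(t)=E(t+\delta)+\int_GJ_\delta(t,\sigma)\,d\sigma$. Thus $E$ is nonincreasing and finite, and for every $T>0$,
\begin{equation}\label{above}
\int_0^T\!\!\int_GJ_\delta(t,\sigma)\,d\sigma\,dt=\int_0^\delta E(t)\,dt-\int_T^{T+\delta}E(t)\,dt\leq\delta E(0).
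\end{equation}

We now bound $J_\delta$ from below at a fixed point $(t,\sigma)$. Let $\Psi$ be $\Phi$ minus its first order Taylor polynomial at $w=F_t(\sigma)$, and put $R(\tau)=\Psi(F_t(\sigma\tau))$. Affine functions contribute nothing to the gap in Jensen's inequality, so
$$
J_\delta(t,\sigma)=\int_GR\,dp_\delta-\Psi(F_{t+\delta}(\sigma))=\int_GR\,dp_\delta+O(\delta^2).
$$
In the last step we used \eqref{lip} and the fact that $\Psi$ and $D\Psi$ vanish at $w$. The function $R$ is smooth, $R(e)=0$, and by \eqref{taylor},
$$
R(\tau)\geq|\Delta_\tau P_tf(\sigma)|\,|\Delta_\tau P_tg(\sigma)|.
$$
Since $Y_i$ is left invariant and $D\Psi(w)=0$, the chain rule and \eqref{hess} give
\begin{align*}
\sum_iY_i^2R(e)&=\sum_iD^2\Phi(w)\big[Y_iP_tf(\sigma),Y_iP_tg(\sigma)\big]\\
&\geq\lambda|\nabla_YP_tf(\sigma)|^2+\frac{|\nabla_YP_tg(\sigma)|^2}{\lambda}
\geq2|\nabla_YP_tf(\sigma)|\,|\nabla_YP_tg(\sigma)|.
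\end{align*}
Inserting these two bounds in \eqref{lower}, we obtain
\begin{equation}\label{below}
\liminf_{\delta\downarrow0}\frac{J_\delta(t,\sigma)}{\delta}\geq Q(P_tf,P_tg)(\sigma).
\end{equation}

Fatou's lemma, together with \eqref{above}, \eqref{below} and \eqref{size}, now yields
$$
\int_0^\infty\!\!\int_GQ(P_tf,P_tg)\,d\sigma\,dt\leq E(0)\leq(p-1)\int_K\left(\frac{|f|_\e^p}{p}+\frac{|g|_\e^q}{q}\right)d\sigma.
$$
If $\|f\|_p=\|g\|_q=1$, the right side tends to $p-1$ as $\e\downarrow0$. By homogeneity in $f$ and in $g$,
\begin{equation}\label{bilinear}
\int_0^\infty\!\!\int_GQ(P_tf,P_tg)\,d\sigma\,dt\leq(p^*-1)\|f\|_p\|g\|_q,\qquad f,g\in C_c^\infty(G).
\end{equation}
This inequality is unchanged when $(f,p)$ and $(g,q)$ are interchanged. It therefore holds for all $1<p<\infty$.

For $A$ and $\psi$ bounded by one, \eqref{bilinear} shows that the right side of \eqref{identity} below converges absolutely and is a bilinear form of modulus at most $(p^*-1)\|f\|_p\|g\|_q$. By density this form extends to $L^p(G)\times L^q(G)$, and by duality it is represented by a unique bounded operator on $L^p(G)$. We have proved the theorem of Applebaum and Ba\~nuelos, in the following form.

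\begin{theorem}\label{main}
Let $A:\R^+\times G\to M_n(\Co)$ and $\psi:\R^+\times G\times G\to\Co$ be measurable, with $\|A\|\leq1$ almost everywhere for $dt\,d\sigma$ and $|\psi|\leq1$ almost everywhere for $dt\,d\sigma\,\nu(d\tau)$. For each $1<p<\infty$ there is a unique bounded linear operator $S_{A,\psi}$ on $L^p(G)$ such that, for $f,g\in C_c^\infty(G)$,
\begin{equation}\label{identity}
\begin{split}
\int_G(S_{A,\psi}f)\,g\,d\sigma={}&\int_0^\infty\!\!\int_GA(t,\sigma)\nabla_YP_tf(\sigma)\cdot\nabla_YP_tg(\sigma)\,d\sigma\,dt\\
&+\int_0^\infty\!\!\int_G\int_G\Delta_\tau P_tf(\sigma)\,\Delta_\tau P_tg(\sigma)\,\psi(t,\sigma,\tau)\,\nu(d\tau)\,d\sigma\,dt.
\end{split}
\end{equation}
The integrals converge absolutely. For all $f\in L^p(G)$ and $g\in L^q(G)$,
$$
\Big|\int_G(S_{A,\psi}f)\,g\,d\sigma\Big|\leq(p^*-1)\|f\|_p\|g\|_q
\quad\text{and}\quad
\|S_{A,\psi}f\|_p\leq(p^*-1)\|f\|_p.
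$$
\end{theorem}

When $A$ and $\psi$ are real, $S_{A,\psi}$ preserves real functions. The continuity assumptions on $A$ and $\psi$ in \cite{AB} have not been needed. In particular we may multiply both coefficients by the indicator of $\{t\leq T\}$, which gives the same bound for the finite horizon operators $S^T_{A,\psi}$ of \cite[Corollary 3.2]{AB}.

\section{Sharpness and martingale transforms, revisited}

\subsection{Second order Riesz transforms}
As observed in \cite[\S5]{AB}, the constant in Theorem \ref{main} cannot be lowered. Take $G=\R^2$, $b=0$, $a=I$, $\nu=0$, $\nabla_Y=\sqrt2\,\nabla$ and $A=\operatorname{diag}(1,-1)$. By Plancherel's theorem, $S_{A,0}$ is the Fourier multiplier with symbol
$$
\int_0^\infty2(\xi_1^2-\xi_2^2)e^{-2t|\xi|^2}\,dt=\frac{\xi_1^2-\xi_2^2}{|\xi|^2}.
$$
Geiss, Montgomery-Smith and Saksman \cite{GMS} proved that its norm on $L^p(\R^2)$ equals $p^*-1$.

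\subsection{Martingale transforms}
Our proof bypasses the intermediate martingale bound \cite[Theorem 3.1]{AB}, but Proposition \ref{special} recovers that as well. Work in the filtration generated by the standard Brownian motion $W$ and the compensated Poisson random measure $\tilde N$ which drive $\phi$ \cite{AK}. In this filtration every square integrable martingale has the form
$$
M_t=M_0+\int_0^t\alpha^M\cdot dW+\int_0^t\!\!\int_G\beta^M\,d\tilde N
$$
with predictable integrands \cite{Kun}. Let $M$ and $Z$ be bounded martingales, and let $V$ be a martingale with $V_0=0$, $|\alpha^V|\leq|\alpha^M|$ and $|\beta^V|\leq|\beta^M|$. For $p\geq2$,
$$
|\E(V_TZ_T)|\leq\E\int_0^T\Big(|\alpha^M||\alpha^Z|+\int_G|\beta^M||\beta^Z|\,d\nu\Big)dt\leq\E\,\Phi(M_T,Z_T).
$$
The first inequality is It\^o's isometry. The second is It\^o's formula, with \eqref{hess} for the continuous part, \eqref{taylor} for the jumps, and $\Phi(M_0,Z_0)\geq0$. The stochastic integrals have mean zero because $\Phi$ is smooth and $(M,Z)$ is bounded. For $p<2$, use $\Phi(Z_T,M_T)$, with $\Phi$ built from the exponent $q$.

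Applying \eqref{size}, letting $\e\downarrow0$, and using homogeneity and duality, we get $\|V_T\|_p\leq(p^*-1)\|M_T\|_p$. Now take $M_t=P_{T-t}f(\sigma\phi(t))$ and let $V=V^\sigma$ be its transform by $(A,\psi)$. Integrating in $\sigma$ with the help of \eqref{inv} gives
$$
\int_G\E|V_T^\sigma|^p\,d\sigma\leq(p^*-1)^p\|f\|_p^p,
$$
which is the bound in question.

\end{document}
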